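# Estimating the best sparse linear fit: Optimal sample complexity under Gaussian design

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how many samples from the linear model $y=X\beta+\sigma w$ are needed to estimate the largest correlation between the response and a linear combination of $k$ of the $p$ covariates. The design is standard Gaussian, and $\beta$ is arbitrary. We determine the sample complexity up to universal constants, jointly in $p$, $k$ and the accuracy $\varepsilon$, for all sufficiently small $k/p$ and $\varepsilon$. At fixed accuracy it is of order
$$k\,\frac{\log(e+p/k^2)}{\log(e+k^2/p)}.$$
Thus fewer than $k$ samples suffice once $k\gg\sqrt p$.

The same order governs the estimation of the distance from $\beta$ to the $k$-sparse vectors, even when the noise level is known or zero. This settles the dependence on $k$ and $p$ in the Gaussian case of the tolerant sparsity testing problem of Chen, De and Servedio. The lower bound rests on a comparison inequality for product priors in regression that has the square-root dependence on the dimension familiar from the sequence model.

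## 1 Introduction

Consider the linear model
$$y=X\beta+\sigma w,\tag{1}$$
where $X\in\mathbb R^{n\times p}$ and $w\in\mathbb R^n$ have independent $N(0,1)$ entries, and $(\beta,\sigma)\ne(0,0)$ is unknown. Let $T_k(\beta)$ be the Euclidean norm of the $k$ largest entries of $\beta$ in absolute value. The largest correlation between the response and a linear predictor with at most $k$ variables is
$$R_k=\frac{T_k(\beta)}{\sqrt{\|\beta\|^2+\sigma^2}}.$$
Its square is the population $R^2$ of best subset selection. A closely related quantity is the relative distance from $\beta$ to the $k$-sparse vectors,
$$\operatorname{dist}_k(\beta)=\big(1-T_k(\beta)^2/\|\beta\|^2\big)^{1/2}.$$

Both quantities tell us whether a sparse model is worth fitting. The obvious way to estimate them is to fit one. At a constant signal-to-noise ratio, fitting requires order $k\log(ep/k)$ samples [Ver12].

Chen, De and Servedio [CDS20] showed that $\operatorname{dist}_k(\beta)$ can be estimated with a sample size independent of $p$ when the covariates are i.i.d. and non-Gaussian and the noise law is known. Their method uses higher cumulants of the covariates, which vanish in the Gaussian case. For that case they proved a lower bound of $\Omega(\log p)$ at $k=1$, against the $O(k\log p)$ given by sparse recovery. For $k=p$, on the other hand, order $\sqrt p$ samples suffice to estimate $R_k$ [Dic14, KV18]. We ask:

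> *Under Gaussian design, how many samples are needed to evaluate the best $k$-sparse fit, and when is this easier than finding it?*

Let $n^*(p,k,\varepsilon)$ be the least $n$ for which some estimator is within $\varepsilon$ of $R_k$ with probability at least $3/4$, for every $(\beta,\sigma)$. Define
$$B=\max\Big\{\sqrt p,\ \min\Big\{p,\frac{k}{\varepsilon^2}\Big\}\Big\},\qquad J=\log\frac{eB}{k},\qquad \Lambda=\log\frac{eB}{k\wedge\sqrt p},\qquad N=\frac{kJ^2}{\varepsilon^2\Lambda}.\tag{2}$$
Our contributions are the following.

1. We construct an explicit estimator showing that $n^*\lesssim N$ for all $k\le p$ and $\varepsilon\le1/6$.
2. We prove that $n^*\gtrsim N$ whenever $k/p$ and $\varepsilon$ are below universal constants. If $\varepsilon^2\ge C(k/p)\log(ep/k)$, the bound persists when $\sigma$ is known, including $\sigma=0$.
3. We deduce the sample complexity of estimating $\operatorname{dist}_k(\beta)$ to a fixed small accuracy.

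The rate has four regimes.

| Range of $k$ | Order of $n^*$ |
|---|---|
| $k\le\varepsilon^2\sqrt p$ | $\dfrac{k}{\varepsilon^2}\log\dfrac{e\sqrt p}{k}$ |
| $\varepsilon^2\sqrt p\le k\le\sqrt p\wedge\varepsilon^2p$ | $\dfrac{k}{\varepsilon^2}\log\dfrac1\varepsilon$ |
| $\sqrt p\le k\le\varepsilon^2p$ | $\dfrac{k}{\varepsilon^2}\cdot\dfrac{\log^2(1/\varepsilon)}{\log\big(ek/(\varepsilon^2\sqrt p)\big)}$ |
| $k\ge\varepsilon^2p$ | $\dfrac{k}{\varepsilon^2}\cdot\dfrac{\log^2(ep/k)}{\log(ep)}$ |

### 1.1 Related work

**Testing sparsity in regression.** The closest work is that of Carpentier and Verzelen [CV21], who test the null hypothesis that $\beta$ is exactly $k$-sparse. Their lower bounds, stated for $k<n$, already show the orders $k\log(e+\sqrt p/k)$ and $k/\log p$ on the two sides of $\sqrt p$. Their tests assume $k\log p\lesssim n$, and their bounds match away from $k=p^{1/2+o(1)}$.

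We treat estimation for arbitrary $\beta$, allow $n\ll k$, and resolve the transition at $\sqrt p$. We use the conditional Gaussian law of $X^\top y/\|y\|$, as they do, and band-limited statistics appear in [CV19, CV21]. A tester with $O(k\log p)$ Gaussian measurements is given in [BBG18]. Lopes [Lop13] estimates a different measure of sparsity from specially designed measurements.

**Explained variance.** The total explained variance is studied in [Dic14, KV18], and under a promise of sparsity in [VG18]. Kong and Valiant [KV18] propose extending such results to other model classes. Here the class is that of $k$-sparse predictors, and it need not contain the truth.

**Nonsmooth functionals and moment matching.** Polynomial approximation and its dual, moment matching, are the standard tools for nonsmooth functionals [LNS99, CL11]. They also underlie the logarithmic savings in [VV11]. The factors $\log(p/k^2)$ and $\log(k^2/p)$ occur for sparse normal means in [CCT17, CCT20].

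Our lower bound uses two further known devices. Adjusting the noise variance to hide the signal energy is used in [ITV10]. Letting a Gaussian part of the coefficient vector act as noise is used by Fan, Shen, Wang and Wu [FSWW26], who compare moment-matched product priors in regression one coordinate at a time. Summing over coordinates costs a factor $p$. Proposition 2 below costs only $\sqrt p$, which is what locates the transition.

### 1.2 Notations

The letters $c,C$ and the symbols $\lesssim,\gtrsim,\asymp$ refer to universal constants unless a subscript indicates otherwise. We write $|v|_{(k)}$ for the $k$th largest absolute entry of $v$, and $\xi$ for a standard normal variable. For a signed measure $\rho$, $\|\rho\|$ is its total variation norm. We use repeatedly that
$$1\le J\le\Lambda=J+\log_+(k/\sqrt p)\le J(1+\log k),\tag{3}$$
and that $B<p$ implies $B\ge k/\varepsilon^2$.

### 1.3 Organization

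Section 2 gives the estimator and its guarantee. Section 3 states the lower bounds, and Section 4 discusses what remains open. The upper and lower bounds are proved in Sections 5 and 6.

## 2 Estimating the best sparse correlation

### 2.1 Construction of the estimator

Fix a large universal constant $D$ and set
$$\delta=\frac{DJ}{\sqrt\Lambda},\qquad n=\Big\lceil\frac{400k\delta^2}{\varepsilon^2}\Big\rceil.$$
By (3), $k\delta^2\ge D^2$. Hence $n\le401k\delta^2/\varepsilon^2\asymp N$.

**Step 1: Marginal correlations.** Let $V=\|\beta\|^2+\sigma^2$ and $\bar\beta=\beta/\sqrt V$, so that $R_k=T_k(\bar\beta)$. Given $y$, the rows of $X$ are independent, and the $i$th has law $N(\bar\beta y_i/\sqrt V,\,I-\bar\beta\bar\beta^\top)$. Therefore $Z=X^\top y/\|y\|$ satisfies
$$Z\mid y\sim N(\theta,\ I-\bar\beta\bar\beta^\top),\qquad\theta=\chi\bar\beta,\qquad\chi^2=\|y\|^2/V\sim\chi^2_n.\tag{4}$$
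We construct an estimate $\widehat T$ of $T_k(\theta)$ and return $\widehat R=\widehat T/\sqrt n$.

**Step 2: Smoothing.** With $h_\tau(x)=(x^2-\tau^2)_+$, we have
$$T_k(\theta)^2=\min_{\tau\ge0}\Big\{k\tau^2+\sum_jh_\tau(\theta_j)\Big\}.\tag{5}$$
We replace $h_\tau$ by $G_\tau(x)=\mathbb Eh_\tau(x+U)$ for a symmetric variable $U$. We then use a function $\psi_\tau$ that satisfies $\mathbb E\psi_\tau(x+\xi)=G_\tau(x)$. There are three regimes.

* **Regime I: $J\le\Lambda/10$.** Let $q=\lceil J\rceil+2$ and $s=\delta/e^2$. Give $U$ the density proportional to $\big(\frac{\sin(x/s)}{x/s}\big)^{2q}$, and set
$$\psi_\tau=\sum_{j\ge0}\frac{(-1/2)^j}{j!}\,G_\tau^{(2j)}.$$
* **Regime II: $\Lambda/10<J\le(\log p)/100$.** Take $U=\xi$ and $\psi_\tau=h_\tau$.
* **Regime III: all other cases.** Take $\widehat T=T_k(Z)$ and omit Step 3.

**Step 3: Choosing the threshold.** Let $r=\sqrt{2\log(100p)}$ and
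$$\widehat H(\tau)=k\tau^2+\sum_{j=1}^p\big(\psi_\tau(Z_j)-G_\tau(0)\big),$$
$$\widehat{\mathcal T}=\Big\{\tau\in\{2\delta,3\delta,\dots\}:\ \tau\le44\delta/\varepsilon,\ \big|\tau-|Z|_{(k)}\big|\le r+3\delta\Big\}.$$
Set $\widehat T=\min_{\tau\in\widehat{\mathcal T}}\big(\widehat H(\tau)_+\big)^{1/2}$, with $\widehat T=0$ if $\widehat{\mathcal T}$ is empty.

**Motivation.** Smoothing by $U$ moves each coordinate by about $\delta$, which changes $T_k$ by about $\sqrt k\,\delta$. As many as $B$ coordinates can matter below the threshold, so the tail of $U$ beyond $\delta$ must be smaller than $k/B\approx e^{-J}$.

A band-limited $U$ achieves this with bandwidth of order $J/\delta$. Inverting the Gaussian noise on that band multiplies the variance by $e^{O(J^2/\delta^2)}$. In Regime I we can afford a factor $e^{c\Lambda}$, and this gives $\delta\asymp J/\sqrt\Lambda$.

### 2.2 Statistical guarantees

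**Theorem 1.** *For all $1\le k\le p$, $0<\varepsilon\le1/6$ and $(\beta,\sigma)\neq(0,0)$,*
$$\mathbb P\big(|\widehat R-R_k|\le\varepsilon\big)\ge0.85.$$
*In particular, $n^*(p,k,\varepsilon)\lesssim N$.*

The estimator does not use $\sigma$. After forming $X^\top y$, it only finds one order statistic and evaluates fixed univariate functions at the entries of $Z$.

## 3 Lower bounds and sharp sample complexity

We start with the simplest case. Suppose we plant about $k$ coefficients of size $\varepsilon/\sqrt k$ at random positions, and lower the noise variance so that $\operatorname{Var}(y_i)$ is unchanged. The likelihood ratios for planting at two different positions are then orthogonal after centering. Their sum has norm of order $\sqrt p$, so the planted coefficients are invisible when
$$\frac{k}{\sqrt p}\,e^{Cn\varepsilon^2/k}\ll1.$$

For larger $k$, we hide the planted coefficients among many smaller ones by matching moments. The data are then far from pure noise under both priors. The next result shows that the same orthogonality still applies along a path joining the two priors.

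Fix $\sigma_0^2\in[0,1/2]$ and a symmetric $n\times n$ matrix $\Sigma$ such that
$$\tfrac12I\preceq\Sigma\preceq\tfrac32I,\qquad\|\Sigma-I\|_F^2\le400n^2/m.\tag{6}$$
For $\gamma\in\mathbb R^m$ with $\|\gamma\|^2\le1/2$, let $P_\gamma$ be the law of $(X,y)$, where $X\in\mathbb R^{n\times m}$ is standard Gaussian and
$$y\mid X\sim N\big(X\gamma,\ \sigma_0^2I+(1-\sigma_0^2-\|\gamma\|^2)\Sigma\big).$$
Put $P_\gamma=P_0$ if $\|\gamma\|^2>1/2$. For a law $g$ on $\mathbb R$, let $P_g=\int P_\gamma\,g^{\otimes m}(d\gamma)$.

**Proposition 2.** *Let $a\le1/10$ and $na^2\le\sqrt m/320$. Let $g_0,g_1$ be probability measures on $[-a,a]$ with the same moments up to order $L\ge0$, and suppose that*
$$g_i(\{0\})\ge\tfrac12,\qquad m\int u^2\,dg_i\le\tfrac1{20}\qquad(i=0,1).$$
*Let $\eta$ be the total variation norm of $g_1-g_0$ restricted to $\mathbb R\setminus\{0\}$. Then*
$$\operatorname{TV}(P_{g_0},P_{g_1})\le C\sqrt m\,\eta\,2^{-L}e^{16na^2}+2m\eta\,e^{-1/(8a^2)}.\tag{7}$$

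Applied to suitable priors, this gives the converse to Theorem 1.

**Theorem 3.** *There are universal constants $c,c_0,\varepsilon_0,C_0>0$ such that the following holds for $1\le k\le c_0p$, $0<\varepsilon\le\varepsilon_0$ and $n\le cN$.*

1. *No estimator is within $\varepsilon$ of $R_k$ with probability at least $3/4$ for every $(\beta,\sigma)$. Hence $n^*(p,k,\varepsilon)\asymp N$.*
2. *Suppose that $\varepsilon^2\ge C_0(k/p)\log(ep/k)$. Then the same impossibility holds for each fixed, known $\sigma\in[0,1/\sqrt2]$, even over the set $1/2\le\|\beta\|\le2$.*

Part 2 needs some restriction on $\varepsilon$, because $p$ noiseless measurements determine $\beta$.

**Corollary 4.** *There are universal constants $c_1,\alpha_0>0$ such that the following holds. Let $1\le k\le c_1p$ and $0<\alpha\le\alpha_0$, and let $\sigma\in[0,1/\sqrt2]$ be known. The number of samples needed to estimate $\operatorname{dist}_k(\beta)$ within $\alpha$, with probability at least $3/4$ for all $1/2\le\|\beta\|\le2$, is*
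$$\Theta_\alpha\Big(k\,\frac{\log(e+p/k^2)}{\log(e+k^2/p)}\Big).$$

## 4 Discussion

Fix the accuracy and a constant $\zeta>0$. For $k\le p^{1/2-\zeta}$, evaluating the best sparse fit is as hard as finding it: both need order $k\log p$ samples. At $k\asymp\sqrt p$, evaluation needs order $k$ samples. For $p^{1/2+\zeta}\le k\le c_1p$, it needs only order $k/\log p$.

**Dependence on the accuracy.** Theorems 1 and 3 are sharp in $\varepsilon$ for $R_k$. Corollary 4 is sharp in $k$ and $p$, but we have not determined its dependence on $\alpha$. Our lower bounds concern estimation and tolerant testing, and do not assert hardness for an exactly sparse null hypothesis.

**Larger $k$ and correlated designs.** The lower bound assumes $k\le c_0p$. Some restriction is necessary, since the complexity at fixed accuracy falls to $\sqrt p$ when $k=p$. For correlated covariates the best subset is no longer found by sorting the coefficients, and our method does not apply.

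## 5 Proofs of upper bounds

In Sections 5.1 and 5.2 we condition on $y$ and assume that
$$\|\theta\|\le41\sqrt k\,\delta/\varepsilon.\tag{8}$$
Write $T=T_k(\theta)$ and $\tau_*=|\theta|_{(k)}$, and define
$$H(\tau)=k\tau^2+\sum_j\big(G_\tau(\theta_j)-G_\tau(0)\big).$$

### 5.1 Approximation error

In Regimes I and II, the density $f$ of $U$ satisfies
$$f(x)\le\delta^{-1}e^{-3J}(\delta/|x|)^5\qquad\text{for }|x|\ge\delta.\tag{9}$$

To verify this in Regime I, note that $(\sin x/x)^{2q}\ge(1-x^2/6)^{2q}\ge2/3$ for $|x|\le q^{-1/2}$. The normalizing constant of $f$ is therefore at most $\sqrt q/s$. It follows that
$$f(x)\le\sqrt q\,e^{2-4q}\,\delta^{-1}(\delta/|x|)^{2q},$$
which implies (9) because $q\ge J+2$.

In Regime II, $\delta^2\ge D^2J/10\ge12J$. The function $x^5f(x)$ is decreasing for $x\ge\delta$, and $\delta f(\delta)\le e^{-\delta^2/4}\le e^{-3J}$. This again gives (9).

In both regimes, (9) implies $\mathbb EU^2\le2\delta^2$.

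**Lemma 5.** *In Regimes I and II:*

1. *$H(\tau)\ge\max\{k\tau^2,\ T^2-2k\delta^2\}$ for every $\tau\ge0$.*
2. *$H(\tau)\le(T+6\sqrt k\,\delta)^2$ for $\tau\in[\tau_*+2\delta,\tau_*+3\delta]$.*

*Proof.* The function $G_\tau$ is even and convex, so $G_\tau(x)\ge G_\tau(0)$. Jensen's inequality gives $G_\tau(x)\ge x^2-\tau^2$, and $G_\tau(0)\le2\delta^2$. Keeping either no terms or the $k$ largest terms in $H$ proves part 1.

For part 2, each of the $k$ largest coordinates satisfies
$$\tau^2+G_\tau(\theta_j)=\mathbb E\max\{\tau^2,(\theta_j+U)^2\}\le\mathbb E(|\theta_j|+3\delta+|U|)^2\le(|\theta_j|+5\delta)^2.$$
These coordinates, together with the term $k\tau^2$, contribute at most $(T+5\sqrt k\,\delta)^2$.

Every other coordinate satisfies $|\theta_j|\le\tau-2\delta$. For $|x|\le\tau-2\delta$, (9) yields
$$G_\tau(x)\le\mathbb E\big[2\tau|U|+U^2;\ |U|>2\delta\big]\le e^{-3J}\tau\delta,$$
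$$G_\tau''(x)=2\mathbb P(|x+U|>\tau)+2\tau\big(f(\tau-x)+f(\tau+x)\big)\le e^{-3J}\tau/\delta.$$
If $B=p$, the first estimate bounds the contribution of these coordinates by $pe^{-3J}\tau\delta\le k\tau\delta$. If $B<p$, then $e^{-J}\le\varepsilon^2$. The second estimate, together with $G_\tau'(0)=0$ and (8), bounds their contribution by
$$e^{-3J}\,\frac{\tau\|\theta\|^2}{2\delta}\le841\,\varepsilon^4k\tau\delta\le k\tau\delta.$$
Finally, $k\tau\delta\le\sqrt k\,\delta\,(T+3\sqrt k\,\delta)$, which proves part 2. ∎

### 5.2 Stochastic error

Define the nonrandom set
$$\mathcal T=\big\{\tau\in\{2\delta,3\delta,\dots\}:\ \tau\le44\delta/\varepsilon,\ |\tau-\tau_*|\le2r+3\delta\big\}.$$
If $B<p$, then $|\mathcal T|\le44/\varepsilon\le44e^{J/2}$. If $B=p$, then $\Lambda\ge\log(e\sqrt p)$, and so $|\mathcal T|\le7+4r/\delta\lesssim\Lambda$.

**Lemma 6.** *In Regimes I and II, for every $\tau\ge2\delta$,*
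$$|\mathcal T|\cdot\mathbb E\big(\widehat H(\tau)-H(\tau)\big)^2\le CD^{-2}\,k\delta^2H(\tau),$$
*where $C$ does not depend on $D$.*

*Proof.* We drop the subscript $\tau$. The covariance in (4) is at most $I$, so the Gaussian Poincaré inequality gives
$$\operatorname{Var}\widehat H\le\sum_j\mathbb E\psi'(Z_j)^2.\tag{10}$$
Also $Z_j\sim N(\theta_j,1-\bar\beta_j^2)$. Let $\varphi_v$ be the $N(0,v)$ density. Given the identity $\mathbb E\psi(x+\xi)=G(x)$, the heat equation implies
$$|\mathbb E\widehat H-H|\le\frac12\sum_j\int_{1-\bar\beta_j^2}^1\|\psi''*\varphi_v\|_\infty\,dv.\tag{11}$$
Recall that $\sum_j\bar\beta_j^2\le1$.

*Regime I.* Here $k/\sqrt p=e^{\Lambda-J}\ge e^{0.9\Lambda}$. The Fourier transform of $f$ is supported in $[-\Omega,\Omega]$ with $\Omega=\sqrt\Lambda/10$, because
$$2q/s\le60J/\delta\le\Omega\qquad\text{for }D\ge600.$$
Moreover $\|f\|_\infty\le\sqrt q/s\le\Omega/2$ and $\tau\ge2/\sqrt\Lambda$. Hence
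$$\|G''\|_\infty\le2+2\tau\Omega\le2\tau\sqrt\Lambda.$$

Bernstein's inequality states that a bounded function $F$ with spectrum in $[-\Omega,\Omega]$ satisfies $\|F'\|_\infty\le\Omega\|F\|_\infty$ [Boa54, Ch. 11]. Applied to $G''$, it gives $\|G^{(j+2)}\|_\infty\le2\tau\sqrt\Lambda\,\Omega^j$.

The series defining $\psi$ therefore converges, and Taylor expansion gives
$$\mathbb EG^{(2j)}(x+\xi)=\sum_{l\ge0}\frac{G^{(2j+2l)}(x)}{2^ll!}.$$
The resulting double series is absolutely convergent. Collecting terms by $j+l$ proves $\mathbb E\psi(x+\xi)=G(x)$.

The same derivative bounds, together with $|G'(z)|\le2\mathbb E|z+U|\le2|z|+2\tau$, give
$$|\psi'(z)|\le2|z|+22\tau e^{\Lambda/200},\qquad\|\psi''\|_\infty\le2\tau\sqrt\Lambda\,e^{\Lambda/200}.$$
By Lemma 5, $k\tau^2\le H$ and $\|\theta\|^2\le(p/k)T^2\le2(p/k)H$. Thus (10) and (11) yield
$$\mathbb E(\widehat H-H)^2\lesssim\|\theta\|^2+p\tau^2\Lambda e^{\Lambda/100}\lesssim\frac pk\,\Lambda e^{\Lambda/100}H.$$
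Since $\delta^2\ge D^2/\Lambda$ and $|\mathcal T|\lesssim\Lambda e^{\Lambda/20}$, we obtain
$$\frac{|\mathcal T|\,\mathbb E(\widehat H-H)^2}{k\delta^2H}\lesssim D^{-2}\Lambda^3e^{(-1.8+0.01+0.05)\Lambda}\lesssim D^{-2}.$$

*Regime II.* We have $B<p$, since otherwise $J>\Lambda/10>(\log p)/20$. Hence $\|\theta\|^2\lesssim B\delta^2$ by (8). Also
$$p\le B^2,\qquad B/k\le e^J,\qquad k\ge\sqrt p\,e^{-J}\ge e^{49J}.$$
Write $\zeta_j=Z_j-\theta_j$. Then
$$\psi'(Z_j)^2=4Z_j^2\mathbf 1\{|Z_j|>\tau\}\le16\theta_j^2+16\zeta_j^2\mathbf 1\{|\zeta_j|>\delta\}.$$
So (10) gives $\operatorname{Var}\widehat H\lesssim B\delta^2+B^2e^{-\delta^2/4}$.

Next, $\|\psi''*\varphi_v\|_\infty\le2+4\tau/\sqrt{2\pi v}$, so (11) is at most $1+2\tau\lesssim\tau$. Using $H\ge k\tau^2$ and $\delta^2\ge D^2J/10\ge12J$, we get
$$\frac{\mathbb E(\widehat H-H)^2}{k\delta^2H}\lesssim\frac1{\delta^2}\Big(\frac B{k^2}+\frac{B^2}{k^2}e^{-\delta^2/4}+\frac1{k^2}\Big)\lesssim D^{-2}e^{-J}.$$
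The claim follows because $|\mathcal T|\lesssim e^{J/2}$. ∎

### 5.3 Proof of Theorem 1

We have $\mathbb E(\chi-\sqrt n)^2\le\operatorname{Var}(\chi^2)/n=2$ and $\varepsilon^2n\ge400$. Hence
$$|\chi/\sqrt n-1|\le\varepsilon/2$$
with probability at least $0.98$. On this event (8) holds and $|T/\sqrt n-R_k|\le\varepsilon/2$.

Condition on such a $y$. With probability at least $0.98$ we have $\|Z-\theta\|_\infty\le r$. In Regime III, $\delta\ge r$ when $D$ is large, and so $|\widehat T-T|\le\sqrt k\,\delta$.

In Regimes I and II, the event $\|Z-\theta\|_\infty\le r$ implies $\widehat{\mathcal T}\subset\mathcal T$. It also implies that $\widehat{\mathcal T}$ contains a point of $[\tau_*+2\delta,\tau_*+3\delta]$, since $\tau_*\le41\delta/\varepsilon$.

Take $D$ large. By Lemma 6 and a union bound, with probability at least $0.95$,
$$|\widehat H(\tau)-H(\tau)|\le\sqrt k\,\delta\sqrt{H(\tau)}\qquad\text{for all }\tau\in\mathcal T.$$
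On this event $\big|(\widehat H_+)^{1/2}-H^{1/2}\big|\le\sqrt k\,\delta$ throughout $\mathcal T$. Lemma 5 now gives
$$T-3\sqrt k\,\delta\le\widehat T\le T+7\sqrt k\,\delta.$$
Since $7\sqrt k\,\delta/\sqrt n\le\varepsilon/2$, the theorem follows. ∎

## 6 Proofs of lower bounds

### 6.1 Proof of Proposition 2

Let $\Delta=g_1-g_0$ and $g_t=g_0+t\Delta$. If $\gamma\sim g_t^{\otimes m}$, the inequality $e^x\le1+(e-1)x$ on $[0,1]$ gives
$$\mathbb P(\|\gamma\|^2>1/4)\le\exp\Big(-\frac1{4a^2}+\frac{e-1}{20a^2}\Big)\le e^{-1/(8a^2)}.\tag{12}$$

**Step 1: Differentiating along the path.** Fix a test $F$ with values in $[0,1]$, and let $\Phi(\gamma)=\mathbb E_{P_\gamma}F$. Write $S(\gamma)=\{j:\gamma_j=0\}$. The coordinates of $\gamma$ are independent and $\Delta$ has total mass zero, so
$$\frac d{dt}\,\mathbb E_{g_t^{\otimes m}}\Phi=\frac1{g_t(\{0\})}\,\mathbb E_{g_t^{\otimes m}}\sum_{j\in S(\gamma)}\int\big[\Phi(\gamma+ue_j)-\Phi(\gamma)\big]\,\Delta(du).\tag{13}$$
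By (12), the event $\|\gamma\|^2>1/4$ contributes at most $2m\eta\,e^{-1/(8a^2)}$ in absolute value.

Now fix $\gamma$ with $\|\gamma\|^2\le1/4$. For $j\in S=S(\gamma)$, put $\mathcal L_{j,u}=dP_{\gamma+ue_j}/dP_\gamma$. By the Cauchy–Schwarz inequality, the sum in (13) is at most $\|W\|_{L^2(P_\gamma)}$ in absolute value, where
$$W=\sum_{j\in S}\int(\mathcal L_{j,u}-1)\,\Delta(du).$$

**Step 2: Inner products.** Replace $y$ by $y-X\gamma$, and rotate the rows of $(X,y)$ to an eigenbasis of $\Sigma$. Let $\lambda_i$ be the eigenvalues of $\Sigma$.

Under $P_\gamma$, the transformed $X$ and $y$ are independent, and $y_i\sim N(0,v_i)$ with
$$v_i=\sigma_0^2+(1-\sigma_0^2-\|\gamma\|^2)\lambda_i\ge1/4.$$
Under $P_{\gamma+ue_j}$, we have instead $y_i=uX_{ij}+N(0,v_i-u^2\lambda_i)$. The pair $(y_i/\sqrt{v_i},X_{ij})$ then has covariance $I+A_i(u)$, where
$$A_i(u)=\begin{pmatrix}u^2(1-\lambda_i)/v_i&u/\sqrt{v_i}\\u/\sqrt{v_i}&0\end{pmatrix},\qquad\|A_i(u)\|_{\rm op}<1.$$

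If $\|A\|_{\rm op},\|A'\|_{\rm op}<1$, a Gaussian integral shows that the likelihood ratios of $N(0,I+A)$ and $N(0,I+A')$ to $N(0,I)$ have inner product $\det(I-AA')^{-1/2}$. With $z=uu'$,
$$\det\big(I-A_i(u)A_i(u')\big)=\Big(1-\frac z{v_i}\Big)^2-\frac{z^2(1-\lambda_i)^2}{v_i^2}.$$
Factoring the right side gives
$$\langle\mathcal L_{j,u},\mathcal L_{j,u'}\rangle=K_1(z):=\prod_i\Big[\Big(1-\frac{\lambda_iz}{v_i}\Big)\Big(1-\frac{(2-\lambda_i)z}{v_i}\Big)\Big]^{-1/2}.$$

For $j\ne l$, the two likelihood ratios are conditionally independent given $y$ under $P_\gamma$. Their conditional means are the likelihood ratios of $y$ alone. Therefore
$$\langle\mathcal L_{j,u},\mathcal L_{l,u'}\rangle=K_0(z):=\prod_i\Big(1-\frac{(1-\lambda_i)^2z^2}{v_i^2}\Big)^{-1/2}.$$

**Step 3: Using the matched moments.** Let
$$K=|S|(K_1-1)+|S|(|S|-1)(K_0-1).$$
This is a power series $\sum_{l\ge1}\kappa_lz^l$ with nonnegative coefficients and radius of convergence at least $1/6$. Hence
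$$\|W\|^2=\sum_{l>L}\kappa_l\Big(\int u^l\,d\Delta\Big)^2\le\eta^2\sum_{l>L}\kappa_la^{2l}\le\eta^2\,4^{-L}K(4a^2).$$
Using $(1-x)^{-1/2}\le e^x$ on $[0,1/2]$ and (6), we find
$$K_1(4a^2)\le e^{32na^2},\qquad K_0(4a^2)\le\exp\big(320^2(na^2)^2/m\big).$$
The last exponent is at most $1$. So
$$K(4a^2)\lesssim me^{32na^2}+m(na^2)^2\lesssim me^{32na^2}.$$
Integrating (13) over $t\in[0,1]$ proves (7). ∎

### 6.2 Construction of the priors

**Lemma 7.** *Let $\ell\ge d\ge1$ be integers and let $A=10\ell/d$. There are signed measures $\rho_1$ on $[1/16,1/4]$ and $\rho_2$ on $[1/16,A^2]$, with $\|\rho_1\|\le30^d$ and $\|\rho_2\|\le2^{-d}$, such that*
$$Q(1)=\int Q\,d(\rho_1+\rho_2)$$
*for every polynomial $Q$ of degree at most $\ell$.*

*Proof.* Let $\int Q\,d\rho_1$ be the value at $1$ of the Lagrange interpolant of $Q$ at the nodes $z_i=\frac1{16}+\frac{3i}{16d}$, $1\le i\le d$. Then
$$\|\rho_1\|\le\sum_{i=1}^d\frac{(16d/3)^{d-1}}{(i-1)!\,(d-i)!}=\frac{(32d/3)^{d-1}}{(d-1)!}\le30^d.$$

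Let $I=[1/16,A^2]$, which contains $1$ and has length $|I|\ge A^2/2$. The interpolation error at $1$ is at most $\max_I|Q^{(d)}|/d!$.

V. A. Markov's inequality [Riv90] states that a polynomial of degree at most $\ell$ satisfies
$$\max_I|Q^{(d)}|\le\Big(\frac2{|I|}\Big)^d\,\frac{\ell^2(\ell^2-1)\cdots(\ell^2-(d-1)^2)}{(2d-1)!!}\,\max_I|Q|.$$
Since $(2d-1)!!\ge d!\ge(d/e)^d$, the interpolation error is at most
$$\Big(\frac{4e^2\ell^2}{A^2d^2}\Big)^d\max_I|Q|\le2^{-d}\max_I|Q|.$$
The Hahn–Banach and Riesz theorems represent this error functional by a measure $\rho_2$ on $I$ of norm at most $2^{-d}$. ∎

**Lemma 8.** *Let $p/2\le m\le p$. Suppose that $k\le c_0p$, $\varepsilon\le\varepsilon_0$ and $n\le cN$, with sufficiently small universal constants. There are priors $g_0,g_1$ with the following properties.*

1. *$\operatorname{TV}(P_{g_0},P_{g_1})\le0.05$ for every $\sigma_0^2\in[0,1/2]$ and every $\Sigma$ satisfying (6).*
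2. *Under $g_0^{\otimes m}$, with probability at least $0.97$, we have $\|\gamma\|^2\le1/4$ and $T_k(\gamma)\le12\varepsilon$.*
3. *Under $g_1^{\otimes m}$, with probability at least $0.97$, we have $\|\gamma\|^2\le1/4$ and $T_k(\gamma)\ge20\varepsilon$.*

*Proof.* Set $b=20\varepsilon/\sqrt k$. By taking $c_0$ and $\varepsilon_0$ small, we may assume that $J$ exceeds any given constant.

In both cases below, $g_1$ gives mass at least $10k/m$ to $\{\pm b\}$. By the Chernoff bound, at least $k$ coordinates then have absolute value $b$ with probability at least $1-e^{-4}>0.98$. On that event $T_k(\gamma)\ge20\varepsilon$.

We also check below that $a\lesssim\varepsilon$ and $na^2\lesssim c\Lambda$. Since $\Lambda\le\log(ep)$, a small choice of $c$ ensures
$$16na^2\le\Lambda/2,\qquad na^2\le\sqrt m/320.$$
The bound on $\|\gamma\|$ in parts 2 and 3 then follows from (12).

*Case A: $k/\varepsilon^2\le\sqrt p$.* Here $J=\Lambda=\log(e\sqrt p/k)$. Let $g_0$ be the point mass at $0$. Let $g_1$ put mass $10k/m$ at $b$ and the rest at $0$.

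Take $a=b$ and $L=0$. Then $\eta=10k/m$ and $na^2\le400cJ$, while $m\int u^2\,dg_1=4000\varepsilon^2\le1/20$. Proposition 2 gives
$$\operatorname{TV}(P_{g_0},P_{g_1})\lesssim e^{-J/2}+k\,e^{-k/(3200\varepsilon^2)},$$
which is as small as required.

*Case B: $k/\varepsilon^2>\sqrt p$.* Here $B=\min\{p,k/\varepsilon^2\}$, so $e^J\le e/\varepsilon^2$. Apply Lemma 7 with $d=\lfloor J/10\rfloor$ and $\ell=\lceil2\Lambda\rceil$. Write $\rho_i=\rho_i^+-\rho_i^-$ for the Jordan decompositions, and set
$$\mu_0=\rho_1^++\rho_2^+,\qquad\mu_1=(\text{unit mass at }1)+\rho_1^-+\rho_2^-.$$
Away from zero, let $g_i$ be the image of $(10k/m)\,z^{-1}\mu_i(dz)$ under $z\mapsto\pm b\sqrt z$, with the mass split equally between the two signs. Put the remaining mass at zero.

Since $30^d\le e^{0.35J}$ and $z\ge1/16$, we have
$$m\,g_i(\mathbb R\setminus\{0\})\lesssim ke^{0.35J}\lesssim Be^{-0.65J},\qquad m\int u^2\,dg_i\lesssim\varepsilon^2e^{0.35J}\lesssim\varepsilon^{1.3}.$$
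Thus the $g_i$ are probability measures that satisfy the mass and second moment conditions of Proposition 2, and $m\eta\le B$.

Their odd moments vanish. For $1\le j\le\ell+1$, Lemma 7 gives
$$\int u^{2j}\,d(g_1-g_0)=\frac{10k\,b^{2j}}m\int z^{j-1}\,d(\mu_1-\mu_0)=0.$$
We may therefore take $L=2\ell$ and $a=Ab\lesssim b\Lambda/J$. This gives $na^2\lesssim c\Lambda$, and by (3),
$$a^2\lesssim\varepsilon^2(1+\log k)^2/k\lesssim\varepsilon^2/\sqrt k.$$
Also $\sqrt m\,\eta\lesssim B/\sqrt p\le e^\Lambda$. Proposition 2 yields, for a universal $c'>0$,
$$\operatorname{TV}(P_{g_0},P_{g_1})\lesssim e^\Lambda\,4^{-2\Lambda}e^{\Lambda/2}+\frac k{\varepsilon^2}\,e^{-c'\sqrt k/\varepsilon^2}.$$
Both terms are as small as required.

It remains to bound $T_k$ under $g_0$. We always have
$$T_k(\gamma)^2\le\frac{kb^2}4+\sum_j\gamma_j^2\mathbf 1\{|\gamma_j|>b/2\}.$$
Only $\rho_2^+$ contributes to the sum, so its mean is at most $10kb^2\,2^{-d}$. By Markov's inequality it is at most $kb^2/10$ with probability at least $0.98$. On this event $T_k(\gamma)\le0.6\sqrt k\,b=12\varepsilon$. ∎

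### 6.3 Proof of Theorem 3

Draw $\gamma$ from one of the priors in Lemma 8, and replace it by $0$ if $\|\gamma\|^2>1/2$.

**Part 1.** Take $m=p$, $\beta=\gamma$ and $\sigma^2=1-\|\gamma\|^2$. The data have law $P_\gamma$ with $\sigma_0=0$ and $\Sigma=I$, and $R_k=T_k(\gamma)$.

Suppose an estimator had accuracy $\varepsilon$ with probability at least $3/4$. Thresholding it at $16\varepsilon$ would distinguish the two priors with error probabilities summing to at most $2(0.25+0.03)$. Every test has error sum at least $1-\operatorname{TV}\ge0.95$, a contradiction.

**Part 2.** Take $m=\lceil p/2\rceil$ and $m'=p-m$. Let $\xi'\sim N(0,I_{m'})$ be independent of $\gamma$, and set
$$\beta=(\gamma,\gamma'),\qquad\gamma'=\sqrt{(1-\sigma^2-\|\gamma\|^2)/m'}\;\xi'.$$
Let $X'$ consist of the last $m'$ columns of the design. Given $X'$ and $\gamma$, the remaining data have law $P_\gamma$ with $\sigma_0=\sigma$ and $\Sigma=X'X'^\top/m'$.

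We first check (6). Since $J\le\Lambda$ and $J\le\log(ep/k)$, the hypothesis on $\varepsilon$ gives $n\le cp/C_0\le m'/100$. The singular values of $X'$ lie within $\sqrt n+t$ of $\sqrt{m'}$ with probability at least $1-2e^{-t^2/2}$ [DS01, Theorem II.13]. We use this with $t=\sqrt{m'}/10$, noting that $m'$ is large because $p\ge1/c_0$. Also
$$\mathbb E\|\Sigma-I\|_F^2=n(n+1)/m'\le4n^2/m.$$
So (6) holds with probability at least $0.98$. The law of $X'$ is the same under both priors. Hence the laws of the full data are within $0.07$ in total variation.

Next, $\mathbb ET_k(\xi')^2\lesssim k\log(ep/k)$, by (5) with $\tau^2=4\log(ep/k)$. For $C_0$ large, it follows that $T_k(\gamma')\le\varepsilon$ with probability at least $0.99$. Also $\|\xi'\|^2/m'\in[0.9,1.1]$ with probability at least $0.99$.

Therefore, with probability at least $0.95$ under either prior,
$$\frac{\|\beta\|^2}{1-\sigma^2}\in[0.9,1.1],\qquad\begin{cases}T_k(\beta)\le13\varepsilon&\text{under }g_0,\\T_k(\beta)\ge20\varepsilon&\text{under }g_1.\end{cases}\tag{14}$$
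On this event $1/2\le\|\beta\|\le2$. Moreover $R_k<14\varepsilon$ under $g_0$ and $R_k>19\varepsilon$ under $g_1$. An estimator of accuracy $\varepsilon$ would give a test with error sum at most $2(0.25+0.05)<0.93$, a contradiction. ∎

### 6.4 Proof of Corollary 4

For fixed $\varepsilon$, (2) and (3) give $J\asymp_\varepsilon\log(e+\sqrt p/k)$ and
$$N\asymp_\varepsilon k\,\frac{\log(e+p/k^2)}{\log(e+k^2/p)}.\tag{15}$$

**Upper bound.** We have
$$\operatorname{dist}_k(\beta)^2=1-\frac{R_k^2V}{V-\sigma^2},\qquad V-\sigma^2\ge\frac14,\qquad V\le\frac92.$$
It therefore suffices to estimate $R_k$ and $V$ within a small constant times $\alpha^2$. Theorem 1 does the first. The statistic $\|y\|^2/n$ does the second with $O(\alpha^{-4})$ samples, with probability at least $0.9$. By (15), the total has the stated order.

**Lower bound.** Use the priors from part 2 of Theorem 3 with $\varepsilon=\varepsilon_0$. The hypothesis of that part holds for $k\le c_1p$ when $c_1$ is small.

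On the event (14), the values of $T_k(\beta)^2/\|\beta\|^2$ under the two priors are separated by at least
$$\Big(\frac{400}{1.1}-\frac{169}{0.9}\Big)\varepsilon_0^2>170\,\varepsilon_0^2.$$
Since $\operatorname{dist}_k\le1$, the values of $\operatorname{dist}_k(\beta)$ are separated by more than $85\varepsilon_0^2$. The same testing argument rules out accuracy $\alpha_0=40\varepsilon_0^2$ with $n\le cN$ samples, and (15) completes the proof. ∎
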